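# A short proof that semi-algebraic horizontal subvarieties are Hermitian symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Laza proved that a semi-algebraic horizontal subvariety of a period domain is a Hermitian symmetric domain if its quotient by its integral stabilizer is strongly quasi-projective. We give a short proof that uses no monodromy theorem, no Mumford–Tate groups and no asymptotic Hodge theory. It rests on one application of the Cauchy–Schwarz inequality: a small negative power of the Hodge norm of a fixed vector is superharmonic along horizontal discs. The proof needs only that the quotient be quasi-projective, or of finite volume. This answers two questions of Friedman and Laza.

## 1. Introduction

Let $D$ be the period domain of Hodge structures with given Hodge numbers on a lattice $V_{\mathbb Z}$, polarized by a form $Q$. Let $\check D$ be its compact dual and let $\mathbf G=\operatorname{Aut}(V_{\mathbb Q},Q)$. Each $z\in D$ has a *Hodge circle* $h_z\colon U(1)\to\mathbf G(\mathbb R)$, where $h_z(\lambda)$ acts on $V_z^{p,q}$ by $\lambda^{p-q}$.

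Let $Z\subset D$ be a closed irreducible analytic subvariety. It is *horizontal* if its regular locus $Z_{\rm reg}$ satisfies Griffiths transversality. It is *semi-algebraic* if it is a connected component of $\hat Z\cap D$, where $\hat Z$ is its Zariski closure in $\check D$.

Let $\Gamma$ be the stabilizer of $Z$ in $\mathbf G(\mathbb Z)$. Let $H$ be the Zariski closure of $\Gamma$ and let $G$ be the identity component of $H$. Both are defined over $\mathbb Q$. Write $G^+$ for the identity component of the Lie group $G(\mathbb R)$.

**Theorem.** *Suppose that $Z$ is horizontal and semi-algebraic, and that $\Gamma\backslash Z$ is quasi-projective. Let $o\in Z$, and let $\mathbf K$ be its stabilizer in $\mathbf G(\mathbb R)$. Then:*

1. *$Z$ is smooth and $Z=G^+\cdot o$.*
2. *The circle $h_o$, which defines the complex structure of $D$, normalizes $G$. It induces the complex structure of $Z$ and a symmetry of $Z$ at $o$.*
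3. *$K=G^+\cap\mathbf K$ is a maximal compact subgroup of $G^+$, and $Z=G^+/K$ is a Hermitian symmetric domain (possibly a point). Its embedding in $D$ is equivariant, holomorphic, horizontal and totally geodesic.*

*The same conclusions hold if $\Gamma\backslash Z$ is instead assumed to have finite volume for the Hodge metric.*

This contains the main theorem of Friedman and Laza [FL, Theorem 1, restated as Theorem 1.4], who assume that $\Gamma'\backslash Z$ is quasi-projective for *every* subgroup $\Gamma'\subset\Gamma$ of finite index. Our $G$ is the group that their proof produces. Their restatement writes the circle as a map into $G(\mathbb R)$. This has to be understood as in (2), because the literal reading fails when $Z$ is a non-CM point; see §5.2.

### Previous proofs

The proof in [FL] uses:

- Schmid's theorem of the fixed part [Sch];
- the Deligne–André normality theorem [An];
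- the product decomposition of Mumford–Tate domains;
- Deligne's characterization of Hermitian symmetric domains;
- the Baily–Borel theorem and Borel's extension theorem.

Ullmo and Yafaev [UY] independently treated Shimura varieties. Klingler and Otwinowska [KO] later showed that the bi-algebraic subvarieties of any polarizable integral variation are weakly special.

The shortest argument I know from this literature has two halves. The monodromy theorems place $Z$ inside one orbit of $G^+$, and semi-algebraicity gives the reverse inclusion. The depth is in the first half. It rests on the theorem of the fixed part, for which one must control the Hodge norm of an invariant vector at infinity. Schmid does this with his orbit theorems. Sabbah and Schnell [SS] do it more simply, using Simpson's estimate for the Higgs field, which comes from the Ahlfors–Schwarz lemma. Filip [Fi, Appendix A] uses the distance-decreasing property of period maps and ergodic theory.

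For compact quotients of algebraic subsets of bounded symmetric domains, Chan and Mok [CM] avoid the monodromy theorems. They use Kähler–Einstein metrics, Nadel's semisimplicity theorem and a rescaling argument. The preprint [OAI] announces that semi-algebraic bounded domains with a compact quotient are symmetric. Neither result covers noncompact quotients.

### What is new

The proof below makes no estimate at infinity. Instead of showing that the plurisubharmonic (psh) function $\log|v|_z^2$ is bounded above, we show that $-|v|_z^{-2\varepsilon}$ is still psh in horizontal directions. This function is bounded above because it is negative. I have not found this inequality in the literature.

Applied to one vector $v$, it shows that every tangent vector of $Z$ lies in the Lie algebra of $G$, and the theorem follows directly. None of the results listed above is used, and we do not need to know in advance that $G$ is reductive. The quasi-projective case is proved completely in §§3–4, from the textbook facts in §2.

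The two variants of the hypothesis, quasi-projectivity and finite volume, answer questions (i) and (iv) in the remark following [FL, Theorem 1.4].

Several ingredients are borrowed. Formulas (3) below are classical; compare [Gr, §7] and [SS]. The use of a commutator with Cauchy–Schwarz follows Robertson's proof of the uncertainty principle [Ro]. Small powers that make a psh function bounded are familiar from Diederich and Fornæss [DF]. Describing the monodromy group by tensors is as in [De, An]. The way semi-algebraicity enters in Step 2 is due to [FL, UY].

## 2. Notation and standard facts

A point $z\in D$ defines the Hodge inner product $\langle x,y\rangle_z=Q(h_z(i)x,\bar y)$. It satisfies $|gx|_{gz}=|x|_z$ for $g\in\mathbf G(\mathbb R)$.

The point $z$ also grades the Lie algebra of $\mathbf G(\mathbb C)$ as $\mathfrak g=\bigoplus_k\mathfrak g_z^k$, where $\mathfrak g_z^k$ maps $V_z^{p,q}$ to $V_z^{p+k,q-k}$. Conjugation exchanges $\mathfrak g_z^k$ and $\mathfrak g_z^{-k}$. Elements of $\mathfrak g$ are skew for $Q$, so their adjoints for $\langle\ ,\ \rangle_z$ are given by
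$$X^*=(-1)^{k+1}\bar X\qquad (X\in\mathfrak g_z^k).\tag{1}$$

The derivative of $g\mapsto gz$ identifies $T_zD$ with $\mathfrak g/\mathfrak g_z^{\ge0}$, and the horizontal subspace with $\mathfrak g_z^{-1}$. We therefore regard a horizontal tangent vector at $z$ as an operator in $\mathfrak g_z^{-1}$.

A *tensor space* $W$ is a finite direct sum of tensor powers of $V$. It inherits a lattice, Hodge decompositions and Hodge inner products, and (1) holds on $W_{\mathbb C}$. Let $E_z$ be the operator on $W_{\mathbb C}$ that multiplies $W_z^{p,q}$ by $p-q$. Then
$$E_z^*=E_z,\qquad \xi E_z-E_z\xi=2\xi\quad(\xi\in\mathfrak g_z^{-1}).\tag{2}$$
The operator norm $\|E\|$ of $E_z$ does not depend on $z$.

We use three classical facts.

**(A) Chevalley's theorem** [De, Proposition 3.1]. Every $\mathbb Q$-subgroup of $\mathbf G$ is the stabilizer of a rational line in a tensor space. Duals are not needed, since $Q$ identifies $V^*$ with $V$.

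**(B) Removable singularities** [Dem, Theorem I.5.24]. On a complex manifold, a psh function defined outside a nowhere dense closed analytic subset, and bounded above, extends to a psh function by taking upper limits.

It follows that a psh function bounded above on a connected smooth quasi-projective variety is constant. Indeed, join two points by an irreducible curve, pull back to its normalization, fill in the punctures, and apply the maximum principle.

**(C) Polar decomposition** [BHC, §1]. Let $L$ be the identity component of a real algebraic group of matrices that is stable under transposition. Then $L$ is reductive, and its orthogonal elements form a connected maximal compact subgroup.

## 3. The inequality

**Lemma.** *Let $W$ be a tensor space, and choose $\varepsilon>0$ with $\varepsilon\|E\|^2\le1$. Let $0\ne v\in W_{\mathbb C}$. Let $t\mapsto z(t)$ be a horizontal holomorphic map from the unit disc to $D$, and put $f(t)=|v|^2_{z(t)}$. Then:*

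*(a) The function $-f^{-\varepsilon}$ is subharmonic.*

*(b) If $f$ is constant, the operator $z'(0)\in\mathfrak g^{-1}_{z(0)}$ annihilates $v$.*

*Proof.* The statement is local, so it suffices to work near $t=0$. Use the grading, the inner product and the operator $E$ of the point $z(0)$. Write $\partial=\partial/\partial t$ and $\bar\partial=\partial/\partial\bar t$.

Choose a smooth map $g$ into $\mathbf G(\mathbb R)$ with $z(t)=g(t)z(0)$ and $g(0)=1$. Holomorphy says that $g^{-1}\bar\partial g\in\mathfrak g^{\ge0}$. Horizontality says that $g^{-1}\partial g\in\mathfrak g^{\ge-1}$. These two elements are complex conjugates, so
$$g^{-1}\partial g=\alpha+\xi,\qquad \alpha(t)\in\mathfrak g^0,\quad \xi(t)\in\mathfrak g^{-1},\quad \xi(0)=z'(0).$$

By (1), $\alpha^*=-\bar\alpha$ and $\xi^*=\bar\xi$. Hence the operators $\nabla=\partial+\alpha$ and $\bar\nabla=\bar\partial+\bar\alpha$ satisfy
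$$\partial\langle x,y\rangle=\langle\nabla x,y\rangle+\langle x,\bar\nabla y\rangle,\qquad
\bar\partial\langle x,y\rangle=\langle\bar\nabla x,y\rangle+\langle x,\nabla y\rangle.$$
The operators $\nabla+\xi=g^{-1}\circ\partial\circ g$ and $\bar\nabla+\bar\xi=g^{-1}\circ\bar\partial\circ g$ commute. The part of their commutator of degree $-1$ gives $[\xi,\bar\nabla]=0$.

Put $u=g^{-1}v$. Then $f=|u|^2$, $\nabla u=-\xi u$ and $\bar\nabla u=-\bar\xi u$. Therefore
$$\begin{aligned}
\partial f&=-\langle\xi u,u\rangle-\langle u,\bar\xi u\rangle=-2\langle\xi u,u\rangle,\\
\bar\partial\partial f&=-2\langle\xi\bar\nabla u,u\rangle-2\langle\xi u,\nabla u\rangle
=2\bigl(|\xi u|^2+|\bar\xi u|^2\bigr).
\end{aligned}\tag{3}$$
The second formula, at $t=0$, proves (b).

For (a), relation (2) gives
$$2(1+\varepsilon)\langle\xi u,u\rangle
=\langle\xi u,\,u-\varepsilon Eu\rangle+\langle u+\varepsilon Eu,\,\bar\xi u\rangle.$$
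By (3), Cauchy–Schwarz and the parallelogram law,
$$(1+\varepsilon)^2|\partial f|^2
\le\bigl(|\xi u|^2+|\bar\xi u|^2\bigr)\cdot2\bigl(|u|^2+\varepsilon^2|Eu|^2\bigr)
\le(1+\varepsilon)\,f\,\bar\partial\partial f.$$
Consequently
$$\bar\partial\partial(-f^{-\varepsilon})
=\varepsilon f^{-\varepsilon-2}\bigl(f\,\bar\partial\partial f-(1+\varepsilon)|\partial f|^2\bigr)\ge0.\qquad\square$$

## 4. Proof of the theorem

Assume that $S=\Gamma\backslash Z$ is quasi-projective. Let $\mathfrak h$ be the Lie algebra of $G(\mathbb C)$, and let $\mathfrak h_{\mathbb R}$ be that of $G^+$.

### Step 1. Every tangent vector of $Z_{\rm reg}$ lies in $\mathfrak h$.

By (A), $H$ is the stabilizer of a rational line $\mathbb Qv$ in a tensor space $W$. The group $\Gamma$ preserves the lattice in this line, so it acts on $v$ by $\pm1$. With $\varepsilon$ as in the Lemma,
$$\varphi(z)=-|v|_z^{-2\varepsilon}$$
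is therefore a smooth, negative, $\Gamma$-invariant function on $D$. By part (a) of the Lemma, it is psh on $Z_{\rm reg}$.

The function $\varphi$ descends to a continuous function on $S$. The map $Z\to S$ is locally a quotient by a finite group. So, outside a nowhere dense closed analytic subset of $S$, it is a local biholomorphism of manifolds. By (B), the descended function is psh on the connected manifold $S_{\rm reg}$, and hence constant. Thus $\varphi$ is constant on $Z$.

Now let $z\in Z_{\rm reg}$ and $\xi\in T_zZ\subset\mathfrak g_z^{-1}$. Part (b) of the Lemma gives $\xi v=0$. So $\exp(s\xi)\in H(\mathbb C)$ for all $s\in\mathbb C$, and $\xi\in\mathfrak h$.

### Step 2. $Z$ is a single orbit.

The stabilizer of $\hat Z$ in $\mathbf G(\mathbb C)$ is Zariski closed and contains $\Gamma$, so it contains $G$. The connected group $G^+$ thus preserves $\hat Z\cap D$, and hence its component $Z$.

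Let $z\in Z_{\rm reg}$ and $\xi\in T_zZ$. By Step 1, $\xi+\bar\xi\in\mathfrak h_{\mathbb R}$. Its image in $T_zD=\mathfrak g/\mathfrak g_z^{\ge0}$ is $\xi$. So the orbit map $G^+\to Z_{\rm reg}$ of $z$ is a submersion.

All orbits in $Z_{\rm reg}$ are therefore open. Since $Z_{\rm reg}$ is connected, it is one orbit. This orbit is closed in $D$, because $G^+$ is closed in $\mathbf G(\mathbb R)$ and point stabilizers are compact. It is also dense in $Z$, so it equals $Z$. This proves assertion 1.

### Step 3. The orbit is Hermitian symmetric.

Use the grading and inner product of $o$. Any $X\in\mathfrak h_{\mathbb R}$ maps to some $\xi\in T_oZ$. Then $X-\xi-\bar\xi$ is a real element of $\mathfrak h\cap\mathfrak g^{\ge0}$, so it lies in $\mathfrak g^0$. Hence
$$\mathfrak h_{\mathbb R}=\mathfrak k\oplus\mathfrak p,\qquad
\mathfrak k=\mathfrak h_{\mathbb R}\cap\mathfrak g^0,\qquad
\mathfrak p=\{\xi+\bar\xi:\xi\in T_oZ\}.\tag{4}$$

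Conjugation by $h_o(\lambda)$ multiplies $\mathfrak g^k$ by $\lambda^{2k}$, so it preserves $\mathfrak k$ and $\mathfrak p$. Thus $h_o$ normalizes $G$ and preserves $Z=G^+o$. It acts on $T_oZ$ by $\lambda^{-2}$. In particular $h_o(e^{-\pi i/4})$ induces the complex structure, and $h_o(i)$ is a holomorphic isometric involution of $Z$ with derivative $-1$ at $o$. This proves assertion 2, and shows that the homogeneous space $Z$ is Hermitian symmetric.

By (1), $\mathfrak k$ consists of skew-adjoint operators and $\mathfrak p$ of self-adjoint ones. So (C) applies to $G^+$. It is reductive, and its elements preserving $\langle\ ,\ \rangle_o$ form a connected maximal compact subgroup with Lie algebra $\mathfrak k$. This subgroup contains $K$. It also fixes $o$, because $\mathfrak k\subset\mathfrak g^0$. So it equals $K$.

Suppose that $X=X_0+\xi+\bar\xi$, decomposed as in (4), is central in $\mathfrak h$. The degree $0$ part of $[X,\bar\xi]=0$ says that $[\xi,\xi^*]=0$. A nilpotent normal operator is zero, so $\xi=0$. The centre of $\mathfrak h_{\mathbb R}$ therefore lies in $\mathfrak k$, and $G^+/K$ has no Euclidean factor. It is thus of noncompact type, that is, a Hermitian symmetric domain.

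Finally, the geodesics of $Z$ through $o$ are the curves $\exp(sX)o$ with $X\in\mathfrak p$. Consider the Riemannian submersion from $D$ to the symmetric space of $\mathbf G(\mathbb R)$. Since $X$ is self-adjoint, these curves are orthogonal to its fibres and project to geodesics. So they are geodesics of $D$. This proves assertion 3. $\square$

## 5. Complements

### 5.1. Finite volume

Quasi-projectivity was used only in Step 1, to show that $\varphi$ is constant on $Z$. We now prove this when $\Gamma\backslash Z$ has finite volume, by the usual cutoff argument (compare [Y]). We may assume that $d=\dim Z\ge1$.

Choose a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index, such as the kernel of reduction modulo $3$. Then $Y=\Gamma'\backslash Z$ is a closed analytic subset of finite volume in the complete manifold $\Gamma'\backslash D$. By completeness, this manifold carries smooth compactly supported functions $0\le\chi_j\le1$ with $\chi_j\to1$ pointwise and $|d\chi_j|\le1/j$.

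Let $\omega$ be the curvature form of the Griffiths line bundle. It is a closed invariant real $(1,1)$-form on $D$, positive on horizontal vectors [Gr, §7]. By homogeneity, it is uniformly comparable to the Hodge metric on those vectors. For $(1,0)$-forms put
$$(\beta,\beta')=\int_{Y_{\rm reg}}i\,\beta\wedge\overline{\beta'}\wedge\omega^{d-1},\qquad \|\beta\|^2=(\beta,\beta).$$

The function $\psi=e^{\varphi}$ is smooth on $\Gamma'\backslash D$, takes values in $(0,1)$, and is psh on $Y_{\rm reg}$. Stokes' formula holds on a closed analytic subset for compactly supported smooth forms on the ambient manifold (Lelong; see [Dem, Theorem III.2.7]). It gives
$$\|\chi_j\partial\psi\|^2+2(\psi\,\partial\chi_j,\ \chi_j\partial\psi)
=-\int_{Y_{\rm reg}}\chi_j^2\,\psi\,i\partial\bar\partial\psi\wedge\omega^{d-1}\le0.$$
By Cauchy–Schwarz,
$$\|\chi_j\partial\psi\|\le2\|\psi\,\partial\chi_j\|\le C\operatorname{vol}(Y)^{1/2}/j,$$
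with $C$ independent of $j$. Fatou's lemma gives $\partial\psi=0$ on $Y_{\rm reg}$. So $\varphi$ is constant on $Z$, and the rest of §4 applies unchanged. $\square$

### 5.2. The group and the circle

The further properties of $G$ that appear in the proof in [FL] now follow from the theorem.

*The group $\Gamma$ is arithmetic.* Step 2 gives $G^+\cap\mathbf G(\mathbb Z)\subset\Gamma\subset H\cap\mathbf G(\mathbb Z)$.

*The group $G$ is semisimple.* The centre of $\mathfrak h_{\mathbb R}$ lies in $\mathfrak k$, so the $\mathbb Q$-torus $G/G^{\rm der}$ has compact real points. The image of $\Gamma\cap G$ in this torus has bounded denominators, so it is finite. It is also Zariski dense, so the torus is trivial. In particular, conjugation by $h_o$ is a homomorphism $U(1)\to G^{\rm ad}(\mathbb R)$.

*The Mumford–Tate group of every point of $Z$ normalizes $G$.* Indeed, the normalizer of $G$ in $\mathrm{GL}(V)$ is defined over $\mathbb Q$ and contains the scalars and the Hodge circle.

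To have the circle inside the acting group, one may replace $G$ by the real algebraic group $G\cdot h_o(U(1))$. The orbit is still $Z$, and the stabilizer is still maximal compact. If $o$ is a CM point, one may instead use the product of $G$ with the Hodge group of $o$. That Hodge group is a torus whose real points fix $o$, and the product is defined over $\mathbb Q$.

In general, however, the acting group cannot both contain the circle and be defined over $\mathbb Q$. Take $Z=\{\tau\}$ in the upper half-plane, with $\tau$ not imaginary quadratic. All the hypotheses of [FL] hold. But no nonzero rational $2\times2$ matrix of trace zero has $(\tau,1)$ as an eigenvector. So a $\mathbb Q$-subgroup of $\mathrm{SL}_2$ whose real identity component fixes $\tau$ is finite. This is why assertion 2 is worded as it is.

## References

[An] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992), 1–24.

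[BHC] A. Borel and Harish-Chandra, *Arithmetic subgroups of algebraic groups*, Ann. of Math. 75 (1962), 485–535.

[CM] S. T. Chan and N. Mok, *Asymptotic total geodesy of local holomorphic curves exiting a bounded symmetric domain and applications to a uniformization problem for algebraic subsets*, arXiv:1807.07409.

[De] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982.

[Dem] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DF] K. Diederich and J. E. Fornæss, *Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions*, Invent. Math. 39 (1977), 129–141.

[Fi] S. Filip, *Semisimplicity and rigidity of the Kontsevich–Zorich cocycle*, Invent. Math. 205 (2016); arXiv:1307.7314.

[FL] R. Friedman and R. Laza, *Semialgebraic horizontal subvarieties of Calabi–Yau type*, Duke Math. J. 162 (2013), 2077–2148.

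[Gr] P. Griffiths, *Periods of integrals on algebraic manifolds, III*, Publ. Math. IHÉS 38 (1970), 125–180.

[KO] B. Klingler and A. Otwinowska, *On the closure of the Hodge locus of positive period dimension*, Invent. Math. 225 (2021); arXiv:1901.10003.

[OAI] OpenAI, *Symmetry of semialgebraic bounded domains with compact quotient*, preprint, September 2026, github.com/openai/math.

[Ro] H. P. Robertson, *The uncertainty principle*, Phys. Rev. 34 (1929), 163–164.

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973), 211–319.

[SS] C. Sabbah and C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.

[UY] E. Ullmo and A. Yafaev, *A characterization of special subvarieties*, Mathematika 57 (2011), 263–273.

[Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976), 659–670.
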